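\documentclass{article}
\renewcommand{\baselinestretch}{1.15}
\usepackage{amsmath,amssymb}

\newcommand{\claim}[1]{\par\smallskip\noindent{\bf Claim #1} }
\newcommand{\proof}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\nolinebreak\mbox{\hspace{5pt}\rule[-0.85pt]{3.9pt}{8.1pt}}\par\medskip}
\newcommand{\E}{{\mathbb E}}
\newcommand{\me}{{\mathrm e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Size Ramsey Numbers of Graphs of Large Average Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for large $d$, every graph $F$ of average degree at least $d$ has size Ramsey number at least $d^{c\sqrt d}\,e(F)$, where $c>0$ is an absolute constant. This answers a question of Erd\H os (1982), who asked whether such an inequality holds with some factor superlinear in $d$.

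For $q\ge3$ colours we show that the best possible factor is $q^{\Theta(d)}$. For two colours we obtain the factor $2^{cd}$, which is sharp apart from the value of $c$, whenever $F$ has maximum degree at least $2^d$ or order at most $2^{2^{cd}}$. In particular, an exponential bound holds for all the sequences of bipartite graphs whose size Ramsey numbers Pikhurko expressed asymptotically by a mixed integer program.
\end{abstract}

\section{Introduction}

Given graphs $F$ and $G$, write $G\to(F)_q$ if $G$ contains a monochromatic copy of $F$ however its edges are coloured with $q$ colours. The {\em size Ramsey number}, introduced by Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS}, is
 $$\hat r_q(F)=\min\{e(G)\mid G\to(F)_q\}.$$
We abbreviate $\hat r_2(F)$ to $\hat r(F)$.

How close can $\hat r(F)$ be to $e(F)$? Splitting the edges of $G$ evenly between the colours gives $\hat r(F)\ge 2e(F)-1$, with equality for stars and matchings. The ratio $\hat r(F)/e(F)$ is also bounded for paths (Beck~\cite{Beck}) and, more generally, for graphs of bounded degree and bounded treewidth (Kam\v cev, Liebenau, Wood and Yepremyan~\cite{KLWY}).

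The dependence of this ratio on the density of $F$ is best understood for complete bipartite graphs. For $s\le t$ we have
 \begin{equation}\label{eq:kst}
 \Omega(2^s)\le\frac{\hat r(K_{s,t})}{e(K_{s,t})}\le O(s2^s)
 \end{equation}
by the arguments of~\cite{EFRS} and of Erd\H os and Rousseau~\cite{ER}. Pikhurko~\cite{Pik} determined the asymptotics for fixed $s$ and $t\to\infty$. Conlon, Fox and Wigderson~\cite{CFW}, whose paper contains proofs of both bounds in~\eqref{eq:kst}, showed that the upper one has the right order when $t=\Omega(s\log s)$.

Pikhurko in fact treated all {\em dilatations}. These are sequences $(F_n)$ of bipartite graphs in which one part is fixed and each possible neighbourhood occurs in the other part a number of times asymptotically proportional to $n$. He proved that $\hat r_q(F_n)/n$ converges to the optimum of a mixed integer program. He solved the program for complete bipartite graphs, and expressed the hope that bounds could be extracted from it for other graphs.

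Does density alone force the ratio to be large, as it is in~\eqref{eq:kst}? Define
 $$\rho_q(d)=\inf\left\{\frac{\hat r_q(F)}{e(F)}\ \Big|\ F\mbox{ has average degree at least }d\right\}.$$
Erd\H os~\cite{Erd} asked whether there is a function $f$ with $f(x)/x\to\infty$ such that, for all large $C$, every graph $F$ with $n$ vertices and at least $Cn$ edges satisfies $\hat r(F)>f(C)\,e(F)$. In other words, does $\rho_2(d)/d$ tend to infinity? This is Problem~911 in Bloom's collection~\cite{Bloom}, and as far as we know it has remained open.

We show that the answer is yes, and that $\rho_2$ grows faster than every polynomial. There is an absolute constant $c>0$ such that, for all large $d$,
 \begin{equation}\label{eq:two}
 \rho_2(d)\ge d^{c\sqrt d};
 \end{equation}
see Theorem~\ref{th:erdos}. With more colours we find the order of the exponent:
 \begin{equation}\label{eq:three}
 q^{cd}\le\rho_q(d)\le q^{3d},\qquad\mbox{for all $q\ge3$.}
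 \end{equation}
The exponential bound $\hat r(F)\ge 2^{cd}e(F)$ holds for two colours as well if $F$ has a vertex of degree at least $2^d$, or has at most $2^{2^{cd}}$ vertices (Theorem~\ref{th:exp}). The first case covers all dilatations, so it gives a general lower bound for Pikhurko's program (Corollary~\ref{cr:weights}).

A uniformly random colouring cannot prove such results. For instance, let $G$ consist of very many disjoint copies of $K_{4d}$. In a random colouring, each graph on $4d$ vertices appears as the red part of a predictable proportion of the copies. Hence there is a single graph $F$, of average degree at least $d$ and with $e(F)\ge e(G)/3$, that is monochromatic in almost every colouring of $G$.

We therefore give labels to the vertices of $G$ and let the colour of an edge depend on the labels of its ends. Blown-up random colourings of this kind were used by Graham, R\"odl and Ruci\'nski~\cite{GRR} for ordinary Ramsey numbers. If $F$ has large maximum degree (Section~\ref{large}), then we show that a small Ramsey graph forces $F$ to contain many dense blocks, and one such colouring destroys most of them. If $F$ has small maximum degree (Section~\ref{small}), then we construct about $\sqrt d/30$ colourings and prove that at least one of them works. Here we borrow a device of R\"odl and Szemer\'edi~\cite{RS}, also used by Tikhomirov~\cite{Tik}: one colour is given to all edges that meet a vertex of high degree or a possible image of a chosen vertex of $F$. They apply it to a specially constructed $F$, whereas we use it to get information about an arbitrary one. Our main counting step, Lemma~\ref{lm:key}, encodes a labelling by a small fingerprint, in the spirit of Kleitman and Winston~\cite{KW} and of the container method~\cite{BMS,ST}.

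We have not been able to decide whether $\rho_2(d)$ is exponential; the upper bound given by~\eqref{eq:kst} is $O(d\,2^{d/2})$. Section~\ref{exponential} contains the exponential bounds and states what is left open.

\section{Definitions and Simple Facts}\label{definitions}

We write $v(F)$, $e(F)$, $\delta(F)$ and $\Delta(F)$ for the order, size, minimum degree and maximum degree of $F$, and $\tau(F)$ for the smallest size of a vertex set meeting all edges. Thus $\tau(F)\ge e(F)/\Delta(F)$. The neighbourhood of $x$ is $\Gamma_F(x)$, or just $\Gamma(x)$, and $[k]=\{1,\dots,k\}$. An {\em embedding} is an injective homomorphism. Note that $\hat r_q(F)$ does not increase when $q$ decreases or $F$ is replaced by a subgraph.

Throughout the paper, {\em $d$ exceeds a sufficiently large absolute constant, and $K$ is an integer with $K\ge d$}. We make no effort to optimize constants.

Let $\Delta(G)\le D$ and $u\in V(G)$. If $H$ is a connected graph of order $s$ and $x\in V(H)$, then at most $D^s$ embeddings $H\to G$ send $x$ to $u$. Also, at most $D^{2s}$ subtrees of $G$ of order $s$ contain $u$, since each is traced by a walk of length $2s-2$ from $u$. We use these two bounds without comment.

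We need Chernoff's inequalities in the following form. If $Z$ is a sum of independent random variables with values in $[0,1]$, then
 \begin{equation}\label{eq:chernoff}
 \Pr(Z\ge z)\le 2^{-z}\quad\mbox{for $z\ge6\,\E Z$},\qquad\quad \Pr(Z\le \E Z/2)\le \me^{-\E Z/8}.
 \end{equation}

A map $V(G)\to[k]$ is {\em locally injective} if it is injective on every neighbourhood. If $\Delta(G)\le D$ and $k\ge 2D^2$, then the {\em random $k$-labelling} $\phi$ of $G$ is obtained as follows. Take the vertices in a fixed order, and give each a uniformly random label among those not carried by an earlier vertex with which it has a common neighbour. This map is locally injective. At least $k/2$ labels are available at each step, so
 \begin{equation}\label{eq:spread}
 \Pr(\phi|_W=\lambda)\le(2/k)^{|W|},\qquad\mbox{for all $W\subset V(G)$ and $\lambda:W\to[k]$.}
 \end{equation}

The first of the next three lemmas is folklore.

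\begin{lemma}\label{lm:cover}
Every graph $F$ with at least one edge satisfies $\hat r(F)\ge\tau(F)\Delta(F)/2$.
\end{lemma}
\proof Let $G\to(F)_2$ and let $X$ be the set of vertices of $G$ of degree at least $\Delta(F)$. Colour the edges meeting $X$ blue and the others red. The red degrees are less than $\Delta(F)$, so there is a blue $F$. Hence $\tau(F)\le|X|\le 2e(G)/\Delta(F)$.\qed

\begin{lemma}\label{lm:core}
If $F$ has average degree at least $d$, then there are an integer $a\ge d/5$ and a subgraph $F'\subset F$ with $\delta(F')\ge a$ and $v(F')\ge e(F)/a^2$.
\end{lemma}
\proof For $j\ge0$ let $a_j=2^j\lfloor d/4\rfloor$, and let $F_j$ be what is left of $F$ after repeatedly deleting vertices of degree less than $a_j$. Then $e(F_0)\ge e(F)-a_0v(F)\ge e(F)/2$. Take the least $j$ with $e(F_{j+1})<e(F_j)/2$. We have
 $$\frac{e(F)}{2^{j+2}}\le\frac{e(F_j)}2<e(F_j)-e(F_{j+1})\le 2a_j\,v(F_j).$$
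As $2^{j+3}\le a_j$, we can take $F'=F_j$ and $a=a_j$.\qed

\begin{lemma}\label{lm:cascade}
Let $\delta(F)\ge d$, $\Delta(F)\le K$ and $B\subset V(F)$. Then $F-B$ has an induced subgraph with all degrees at least $d/4$ and with at least $v(F)-K|B|$ vertices.
\end{lemma}
\proof Delete $B$, and then repeatedly delete any vertex with fewer than $d/4$ remaining neighbours. The number of edges between deleted and remaining vertices is at most $K|B|$ at the start, and each further deletion lowers it by at least $d/2$. So at most $|B|+2K|B|/d\le K|B|$ vertices are deleted.\qed

\section{Large Maximum Degree}\label{large}

By Lemma~\ref{lm:core}, it suffices to consider graphs of large minimum degree and to compare $\hat r_q(F)$ with $v(F)$.

\begin{theorem}\label{th:large}
Let $q\ge2$ and $d$ be integers with $K^{20}\le q^d$. If $\delta(F)\ge d$ and $\Delta(F)\ge K^{20}$, then $\hat r_q(F)>Kv(F)$.
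\end{theorem}
\proof Put $n=v(F)$ and $\Delta=\Delta(F)$. Suppose that $G\to(F)_q$ and $e(G)\le Kn$.

We first pass to a bipartite subgraph of $F$. By Lemma~\ref{lm:cover}, some set $C$ of at most $2Kn/\Delta\le n/4$ vertices meets all edges of $F$. Discard the edges inside $C$ and keep exactly $d$ edges at each vertex outside $C$. As long as some vertex of $C$ has degree less than $\Delta/K^2$, delete it together with its neighbours. This removes at most $2n/K$ vertices outside $C$. We are left with a bipartite graph $H\subset F$ with parts $V_1\subset C$ and $V_2$ such that
 $$|V_1|\le 2Kn/\Delta,\qquad n/2\le|V_2|\le n,$$
all degrees in $V_1$ lie between $\Delta/K^2$ and $\Delta$, and all degrees in $V_2$ equal $d$. In this proof $\Gamma$ means $\Gamma_H$.

Let $L$ consist of the vertices of $G$ whose degree lies between $\Delta/K^2$ and $K^2\Delta$, and let $R$ consist of those of degree at most $K^2$. These sets are disjoint. Let $G_0$ be the bipartite graph of all edges of $G$ between $L$ and $R$. Every embedding $H\to G_0$ maps $V_1$ into $L$ and $V_2$ into $R$.

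Given an embedding $h:H\to G$, call $y\in V_2$ {\em lost} if $h(y)\notin R$ or $h(\Gamma(y))\not\subset L$. At most $2n/K$ vertices of $G$ lie outside $R$. A vertex of $h(V_1)\setminus L$ has degree above $K^2\Delta$, so there are at most $2n/(K\Delta)$ of these. Consequently,
 \begin{equation}\label{eq:lost}
 \mbox{every embedding $H\to G$ has at most $4n/K$ lost vertices.}
 \end{equation}

For an integer $w$ with $1\le w\le\Delta$, let $S_w$ be the graph on $V_1$ whose edges are the pairs with at least $w$ common neighbours in $H$. Let $T_w$ be the graph on $L$ defined in the same way from $G_0$. Counting paths of length two gives
 \begin{equation}\label{eq:Tw}
 \Delta(T_w)\le K^4\Delta/w.
 \end{equation}

\claim1 We have $e(S_w)\le 4K^4\ln(K^4\Delta/w)\,|V_1|$.

\smallskip\noindent Put $\Lambda=K^4\Delta/w\ge K^4$. If the claim fails, then $S_w$ has a connected subgraph $S$ of minimum degree at least $4K^4\ln\Lambda$. Let $s=v(S)$ and fix $x\in V(S)$. Mark each pair of vertices of $L$ independently with probability $K^{-4}$. Call $u\in L$ {\em dangerous} if some embedding $S\to T_w$ sends $x$ to $u$ and sends no edge to a marked pair. By~\eqref{eq:Tw}, this has probability at most
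 $$\Lambda^s\exp(-K^{-4}e(S))\le\Lambda^{-s}\le K^{-4}.$$
Let $X$ be the set of vertices of $R$ whose neighbourhood in $G_0$ contains a marked pair or a dangerous vertex. A vertex of $R$ of degree $j$ in $G_0$ belongs to $X$ with probability at most $j^2K^{-4}\le jK^{-2}$. So we can fix a marking with $|X|\le e(G)/K^2\le n/K$.

Colour the edges of $G_0-X$ red and all other edges of $G$ blue. A red embedding $h$ of $H$ restricts to an embedding $S\to T_w$. The image of each edge of $S$ has a common neighbour in $R\setminus X$, so it is unmarked. Thus $h(x)$ is dangerous, which is impossible as $h(x)$ has a neighbour in $R\setminus X$. In a blue embedding of $H$, every vertex of $V_2$ is lost or is mapped to $X$, so $n/2\le5n/K$ by~\eqref{eq:lost}, which is also impossible. This contradicts $G\to(F)_q$ and proves Claim~1.\smallskip

Let $w_0=\lceil\Delta/K^7\rceil$ and call the edges of $S_{w_0}$ {\em heavy} pairs. Call $y\in V_2$ {\em tight} if all pairs in $\Gamma(y)$ are heavy. A pair with exactly $w<w_0$ common neighbours is an edge of $w$ of the graphs $S_1,\dots,S_{w_0}$. By Claim~1 and the inequality $w_0!\ge(w_0/\me)^{w_0}$, the number of vertices of $V_2$ that are not tight is at most
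 $$\sum_{w=1}^{w_0}e(S_w)\le4K^4|V_1|\,w_0\ln\frac{\me K^4\Delta}{w_0}\le\frac{16n\ln(\me K^{11})}{K^2}\le\frac nK.$$

Assign each tight vertex to one of its neighbours. For $x\in V_1$, let $Y_x$ be the set of vertices assigned to $x$ and let $A_x=\bigcup_{y\in Y_x}\Gamma(y)$. Every vertex of $A_x\setminus\{x\}$ forms a heavy pair with $x$, so
 $$|A_x|\le1+(d-1)\Delta/w_0\le K^8.$$
Call $Y_x$ a {\em block} if $|Y_x|\ge\Delta/K^2$. The other sets $Y_x$ contain at most $2n/K$ vertices in all, so the blocks cover at least $n/2-3n/K$ vertices.

Next we label the vertices of $G_0$. Let $w_1=\lceil\Delta/K^{10}\rceil$. By~\eqref{eq:Tw}, the graph $T_{w_1}$ has a proper vertex colouring $\phi:L\to[K^{15}]$.

Put $\mu=\Delta/K^{11}$. Split the $G_0$-neighbourhood of each $u\in L$ into at most $\lceil\Delta/K^{12}\rceil\le\mu$ groups, each of size at most $K^{14}$. A vertex of $R$ lies in at most $K^2$ groups, so it shares a group with fewer than $K^{16}$ others. Hence we can greedily choose $\psi:R\to[K^{16}]$ that is injective on every group. Then
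 \begin{equation}\label{eq:psi}
 \mbox{each $u\in L$ has at most $\mu$ neighbours in $G_0$ with any given value of $\psi$.}
 \end{equation}

Given an embedding $h:H\to G$, call a tight vertex $y$ {\em good} if it is not lost and $\phi\circ h$ is injective on $\Gamma(y)$.

\claim2 For every embedding $h:H\to G$, all but at most $5n/K$ tight vertices are good.

\smallskip\noindent Suppose that a tight vertex $y$ is neither lost nor good. Then $\Gamma(y)$ contains a heavy pair whose image is a non-edge of $T_{w_1}$, and $h(y)$ is one of the at most $\Delta/K^{10}$ common neighbours of this image in $G_0$. There are at most $nd^2/w_0\le K^9n/\Delta$ heavy pairs, so there are at most $n/K$ such vertices $y$. Together with~\eqref{eq:lost}, this gives Claim~2.\smallskip

Choose a uniformly random function $\xi:[K^{15}]\times[K^{16}]\to[q]$. Give each edge $uv$ of $G_0$, where $u\in L$ and $v\in R$, the colour $\xi(\phi(u),\psi(v))$. Colour the other edges of $G$ arbitrarily.

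Fix a block $Y_x$ and a map $\lambda:A_x\to[K^{15}]$. For $j\in[K^{16}]$, let $N_{\lambda,j}$ be the number of $y\in Y_x$ such that $\lambda$ is injective on $\Gamma(y)$ and $\xi(\lambda(z),j)$ is the same for all $z\in\Gamma(y)$. Set
 $$Z_\lambda=\sum_{j=1}^{K^{16}}\min\{1,N_{\lambda,j}/\mu\}.$$
The summands are independent, since the $j$-th depends only on $\xi(\cdot,j)$. As $q^{d-1}\ge K^{19}$, we have
 $$\E Z_\lambda\le K^{16}q^{1-d}\,|Y_x|/\mu\le|Y_x|/(12\mu).$$
Say that $Y_x$ {\em survives} if $Z_\lambda\ge|Y_x|/(2\mu)$ for some $\lambda$. Since $|Y_x|/(2\mu)\ge K^9/2$, it follows from~\eqref{eq:chernoff} that $Y_x$ survives with probability at most $K^{15K^8}2^{-K^9/2}\le1/K$. Fix $\xi$ for which the surviving blocks contain at most $n/K$ vertices in all.

Let $h$ be a monochromatic embedding of $H$, and let $Y_x$ be a block that does not survive. Choose $\lambda$ agreeing with $\phi\circ h$ on $A_x\cap h^{-1}(L)$. The number of good $y\in Y_x$ with $\psi(h(y))=j$ is at most $N_{\lambda,j}$. It is also at most $\mu$ by~\eqref{eq:psi}, because for each such $y$ we have $h(x)\in L$ and $h(x)h(y)\in E(G_0)$. So $Y_x$ contains at most $\mu Z_\lambda<|Y_x|/2$ good vertices. Summing over these blocks, we find at least $n/4-2n/K$ tight vertices that are not good. This contradicts Claim~2.\qed

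\section{Small Maximum Degree}\label{small}

Until the end of the proof of Theorem~\ref{th:small}, we assume that $d$ is an integer with $K\le d^{\sqrt d/10^6}$, and we put
 $$t=\lfloor\sqrt d/30\rfloor,\qquad p=d^{-1/4},\qquad D=K^6,\qquad k=D^{50}.$$
Note that
 \begin{equation}\label{eq:parameters}
 k^8=K^{2400}\le d^{t/4}=p^{-t}.
 \end{equation}

Our colourings will come from graphs $P_1,\dots,P_t$ on $[k]$. Call vectors ${\bf a},{\bf b}\in[k]^t$ {\em adjacent} if $a_ib_i\in E(P_i)$ for every $i\in[t]$. A set of vectors is {\em scattered} if any two of its members differ in every coordinate. A set $S\subset[k]^t$ {\em supports} $\bf a$ if it has a scattered subset of $t$ vectors, all adjacent to $\bf a$.

\begin{lemma}\label{lm:templates}
There are graphs $P_1,\dots,P_t$ on $[k]$ with the following properties.
\begin{itemize}
\item[\rm(a)] For every $i\in[t]$ and every $A\subset[k]$ with $|A|\ge d/2$, at most $d$ vertices of $P_i$ have no neighbour in $A$.
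\item[\rm(b)] For every $S\subset[k]^t$ with $|S|\le D$ there are sets $L_1(S),\dots,L_t(S)\subset[k]$, each of size at most $2D$, such that every $\bf a$ supported by $S$ satisfies $a_i\in L_i(S)$ for at least $t/2$ indices $i$.
\end{itemize}
\end{lemma}
\proof Put each pair into each $P_i$ independently with probability $p$. If (a) fails, then in some $P_i$ there are two disjoint sets of size $l=\lfloor d/2\rfloor$ with no edge between them. This has probability at most $tk^{2l}\me^{-pl^2}<1/2$, because $\ln k=O(\sqrt d\ln d)$ and $pl\ge d^{3/4}/3$.

Suppose that (b) fails for $S$; clearly $S\ne\emptyset$. We choose vectors ${\bf a}^1,\dots,{\bf a}^D$ in turn. At step $j$, consider for each $i$ the set of $i$-th coordinates of the members of $S\cup\{{\bf a}^1,\dots,{\bf a}^{j-1}\}$. These sets have size at most $2D$ but cannot serve as the sets $L_i(S)$. So $S$ supports a vector ${\bf a}^j$ for which more than $t/2$ indices $i$ are {\em new}, meaning that $a^j_i$ lies outside the $i$-th set. Let $S^j\subset S$ be a scattered set of $t$ vectors adjacent to ${\bf a}^j$.

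Ignoring the adjacency conditions, there are at most $k^{tD}\cdot k^{tD}\cdot D^{tD}\le k^{3tD}$ such systems $(S,({\bf a}^j),(S^j))$. Fix one. For it to occur, $P_i$ must contain the pair $\{a_i^j,b_i\}$ whenever $i$ is new at step $j$ and ${\bf b}\in S^j$. For fixed $i$ these pairs are distinct. Indeed, $b_i$ is the only element of the pair that is the $i$-th coordinate of a member of $S$. The other element determines $j$ by newness, and then $b_i$ determines $\bf b$ because $S^j$ is scattered. So the system requires at least $Dt^2/2$ independent edges. By~\eqref{eq:parameters}, property (b) fails with probability at most $(k^3p^{t/2})^{tD}\le k^{-tD}<1/2$.\qed

Fix such graphs $P_i$ and sets $L_i(S)$. The next lemma says that if $t$ labellings of a graph of bounded degree are homomorphisms on a common dense subgraph, then one of them belongs to a very small family. The point is that the families do not depend on the subgraph.

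\begin{lemma}\label{lm:key}
Let $Q$ be a graph of order $s$ with $\Delta(Q)\le D$. There are families ${\cal E}_1(Q),\dots,{\cal E}_t(Q)$ of maps $V(Q)\to[k]$, each of size at most $k^{0.9s}$, with the following property. If $H$ is a spanning subgraph of $Q$ with $\delta(H)\ge d/4$, and $\lambda_i:H\to P_i$ is a locally injective homomorphism for every $i\in[t]$, then $\lambda_i\in{\cal E}_i(Q)$ for some $i\in[t]$.
\end{lemma}
\proof Put a map $\lambda$ into ${\cal E}_i(Q)$ if there are a set $U\subset V(Q)$ with $|U|\le s/(20t)$ and a map $\Phi:U\to[k]^t$ such that
 \begin{equation}\label{eq:list}
 \lambda(v)\in L_i\big(\Phi(\Gamma_Q(v)\cap U)\big)
 \end{equation}
for at least $s/4$ vertices $v$. Choosing in turn $U$, $\Phi$, the set of these vertices and $\lambda$, we get
 $$|{\cal E}_i(Q)|\le2^s\cdot k^{s/20}\cdot2^s\cdot(2D)^{s/4}k^{3s/4}\le k^{0.9s}.$$

Now let $H$ and $\lambda_1,\dots,\lambda_t$ be given. Put each vertex into $U$ independently with probability $1/(100t)$. The expected number of $H$-neighbours in $U$ of a given vertex is at least $d/(400t)\ge2t$. By~\eqref{eq:chernoff}, there are fewer than $t$ of them with probability at most $\me^{-t/4}\le1/10$. Applying Markov's inequality twice, we can fix $U$ such that $|U|\le s/(20t)$ and at least $s/2$ vertices have $t$ or more $H$-neighbours in $U$.

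Write $\Phi(v)=(\lambda_1(v),\dots,\lambda_t(v))$ for $v\in V(Q)$, and let $v$ be one of these $s/2$ or more vertices. The vectors of its $H$-neighbours are adjacent to $\Phi(v)$, and by local injectivity any two of them differ in every coordinate. So $\Phi(\Gamma_Q(v)\cap U)$ supports $\Phi(v)$. By Lemma~\ref{lm:templates}(b), relation~\eqref{eq:list} holds with $\lambda=\lambda_i$ for at least $t/2$ indices $i$. Hence, for some $i$, it holds at $s/4$ or more vertices, and $\lambda_i\in{\cal E}_i(Q)$.\qed

\begin{theorem}\label{th:small}
Let $d$ be an integer with $K\le d^{\sqrt d/10^6}$. If $\delta(F)\ge d$ and $\Delta(F)\le K$, then $\hat r(F)>Kv(F)$.
\end{theorem}
\proof Put $n=v(F)$, and suppose that $G\to(F)_2$ and $e(G)\le Kn$. We may assume that $G$ has no isolated vertices, so $v(G)\le2Kn$. Let $X_0$ be the set of vertices of $G$ of degree above $D$, and let $G_0=G-X_0$. Then $|X_0|\le2n/K^5$.

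\claim1 There are a vertex $v_0\in V(G_0)$ and a set $J\subset V(F)$ with $|J|\ge n/(2K^2)$ such that, for each $x\in J$, some embedding $F\to G_0$ sends $x$ to $v_0$.

\smallskip\noindent For $x\in V(F)$, let $I(x)$ be the set of images of $x$ under all embeddings $F\to G_0$. Colour the edges meeting $X_0\cup I(x)$ blue and the other edges red. There is no red $F$, since the image of $x$ would lie in $I(x)$ and meet a red edge. So there is a blue $F$, and
 $$|X_0|+|I(x)|\ge\tau(F)\ge dn/(2K).$$
Thus $|I(x)|\ge n/K$ for every $x$. As $v(G_0)\le2Kn$, some vertex lies in at least $n/(2K^2)$ of the sets $I(x)$, which proves Claim~1.\smallskip

Fix a component $F_0$ of $F$ and a vertex $x_0\in V(F_0)$. Let $\phi$ be the random $k$-labelling of $G_0$. Call $u\in V(G_0)$ {\em bad} if one of the following holds for some $i\in[t]$.
\begin{itemize}
\item[(B1)] There is an embedding $h:F_0\to G_0$ with $h(x_0)=u$ such that $\phi\circ h$ sends no edge of $F_0$ to an edge of $P_i$.
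\item[(B2)] There are a subtree $T\subset G_0$ containing $v_0$ and an embedding $h:T\to G_0$ with $h(v_0)=u$ such that $\phi\circ h\in{\cal E}_i(G_0[V(T)])$.
\end{itemize}

\claim2 Each vertex of $G_0$ is bad with probability at most $1/D$.

\smallskip\noindent Let $m=v(F_0)$. In a maximum cut of $F_0$, every vertex has at least $d/2$ neighbours on the opposite side. Consider a locally injective map $V(F_0)\to[k]$ that sends no edge to an edge of $P_i$. Once it is known on the smaller side, Lemma~\ref{lm:templates}(a) leaves at most $d$ values for each vertex of the larger side. So there are at most $(kd)^{m/2}\le k^{0.9m}$ such maps. By~\eqref{eq:spread}, for given $u$ and $i$, the probability of (B1) is at most $(2Dk^{-0.1})^m$.

For (B2), there are at most $D^{3s}$ pairs $(T,h)$ with $v(T)=s$. Each of them satisfies the condition with probability at most $k^{0.9s}(2/k)^s$. Since $k^{0.1}=D^5$, the probability that $u$ is bad is at most
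 $$2t\sum_{s\ge1}\big(2D^3k^{-0.1}\big)^s\le\frac{8t}{D^2}\le\frac1D,$$
as claimed.\smallskip

Fix $\phi$ with at most $v(G_0)/D\le2n/K^5$ bad vertices. Let $X$ consist of $X_0$ and the bad vertices, so that $|X|\le4n/K^5$. For each $i\in[t]$ define the $i$-th colouring of $G$ as follows: an edge $uv$ is red if $u,v\notin X$ and $\phi(u)\phi(v)\notin E(P_i)$, and it is blue otherwise.

None of these colourings has a red $F_0$, because the image of $x_0$ would lie outside $X$ and satisfy (B1). Hence, for each $i\in[t]$, there is an embedding $h_i:F\to G$ that is blue in the $i$-th colouring. Apply Lemma~\ref{lm:cascade} to $B=\bigcup_{i=1}^th_i^{-1}(X)$. As
 $$K|B|\le Kt\,|X|\le4n/K^3<|J|,$$
the resulting subgraph of $F-B$ contains a vertex $x\in J$. Let $F_1$ be its component containing $x$.

By Claim~1, there is an embedding $f:F_1\to G_0$ with $f(x)=v_0$. Let $H=f(F_1)$ be the image of $F_1$ and let $Q=G_0[V(H)]$. Then $H$ is a connected spanning subgraph of $Q$ with $\delta(H)\ge d/4$. For each $i$, the map $g_i=h_i\circ f^{-1}$ embeds $H$ into $G-X$, using only edges that are blue in the $i$-th colouring. Therefore $\phi\circ g_i$ is a locally injective homomorphism $H\to P_i$.

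By Lemma~\ref{lm:key}, we have $\phi\circ g_i\in{\cal E}_i(Q)$ for some $i$. Taking for $T$ a spanning tree of $H$, we see that $g_i(v_0)$ satisfies (B2). But $g_i(v_0)\notin X$, a contradiction.\qed

Theorems~\ref{th:large} and~\ref{th:small} together give~\eqref{eq:two} and settle the question of Erd\H os.

\begin{theorem}\label{th:erdos}
For all sufficiently large $d$, every graph $F$ of average degree at least $d$ satisfies
 $$\hat r(F)\ge d^{\sqrt d/10^8}\,e(F).$$
\end{theorem}
\proof Take $F'$ and $a$ from Lemma~\ref{lm:core}, and let $K=\lfloor a^{5\sqrt a/10^8}\rfloor$. Then $K\ge a$ and $K^{20}\le a^{\sqrt a/10^6}\le2^a$. We use $a$ in the role of $d$. If $\Delta(F')\ge K^{20}$, apply Theorem~\ref{th:large} to $F'$. Otherwise, apply Theorem~\ref{th:small} with $K^{20}$ in place of $K$. In either case
 \begin{equation}\label{eq:a}
 \hat r(F)\ge\hat r(F')>Kv(F')\ge\frac K{a^2}\,e(F)\ge a^{4\sqrt a/10^8}\,e(F).
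 \end{equation}
The theorem follows because $a\ge d/5$.\qed

\section{Exponential Bounds}\label{exponential}

Theorem~\ref{th:large} is already exponential, so only Theorem~\ref{th:small} has to be replaced. With a third colour this is easy, as the exceptional vertices can be given a colour of their own.

\begin{lemma}\label{lm:three}
Let $q\ge3$ and $K^{36}\le q^d$. If $\delta(F)\ge d$ and $\Delta(F)\le K$, then $\hat r_q(F)>Kv(F)$.
\end{lemma}
\proof Let $n=v(F)$, and let $G$ have at most $Kn$ edges and no isolated vertices. Let $X_0$ be the set of its vertices of degree above $K^3$, so that $|X_0|\le2n/K^2$. Colour $G-X_0$ uniformly at random with the first $q-1$ colours. Fix a component $F_0$ of $F$, of order $s$ say, and $x_0\in V(F_0)$. A given vertex is the image of $x_0$ in a monochromatic copy of $F_0$ with probability at most
 $$K^{3s}(q-1)^{1-ds/2}\le K^{3s}q^{-ds/6}\le K^{-3}.$$
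Fix a colouring with at most $2n/K^2$ such vertices, and add them to $X_0$ to form $X$. Give colour $q$ to all edges meeting $X$. Now the first $q-1$ colours contain no $F_0$. The last colour contains no $F$, because $|X|\le4n/K^2<dn/(2K)\le\tau(F)$.\qed

If the order of $F$ is not too large, then two colours suffice. We use one colouring against the large dense subgraphs of $F$ and another against the small ones.

\begin{lemma}\label{lm:order}
Let $K^{450}\le2^d$. If $\delta(F)\ge d$, $\Delta(F)\le K$ and $v(F)\le2^K$, then $\hat r(F)>Kv(F)$.
\end{lemma}
\proof Take $n$, $G$ and $X_0$ as in the previous proof, put $G_0=G-X_0$, and suppose that $G\to(F)_2$. Call a non-empty set $W\subset V(F)$ {\em dense} if $F[W]$ is connected and has minimum degree at least $d/4$. In both colourings below, the edges meeting $X_0$ are coloured arbitrarily.

Colour $G_0$ uniformly at random. The expected number of monochromatic embeddings $F[W]\to G_0$, over all dense $W$ with $|W|\ge K$, is at most
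 $$\sum_{s\ge K}nK^{2s}\cdot2Kn\,K^{3s}\cdot2^{1-ds/8}\le\sum_{s\ge K}\big(8K^52^{-d/8}\big)^s<1.$$
Let the first colouring be one with no such embedding.

Let $k=K^{24}$ and let $\phi$ be the random $k$-labelling of $G_0$. A given set of $s\le K$ vertices receives fewer than $s/2$ different labels with probability at most $2^s(2K/k)^{s/2}$, since more than half of its vertices must repeat an earlier label of the set. So a given vertex lies in a connected set of this kind with probability at most
 $$\sum_{s\ge1}K^{6s}2^s(2K/k)^{s/2}\le K^{-3}.$$
Fix $\phi$ with at most $2n/K^2$ such vertices, and add them to $X_0$ to form $X$.

Let $\xi$ be a uniformly random $2$-colouring of the unordered pairs of (possibly equal) elements of $[k]$. Call $x\in V(F)$ {\em exceptional} if it lies in a dense set $W$ that has a labelling $\lambda:W\to[k]$ with three properties: it is locally injective on $F[W]$, it takes at least $|W|/2$ values, and it sends all edges of $F[W]$ to pairs of one colour. By the first two properties, the edges are sent to at least $d|W|/16$ different pairs. Hence $x$ is exceptional with probability at most
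 $$\sum_{s\ge1}K^{2s}k^s2^{1-ds/16}\le1/K.$$
Fix $\xi$ with at most $n/K$ exceptional vertices. The second colouring gives each edge $uv$ of $G_0$ the colour of the pair $\phi(u)\phi(v)$.

Let $h_1$ and $h_2$ be monochromatic embeddings of $F$ in the two colourings. The set $B=h_1^{-1}(X_0)\cup h_2^{-1}(X)$ has at most $6n/K^2$ elements. By Lemma~\ref{lm:cascade}, some non-exceptional vertex $x$ lies in a dense set $W$ disjoint from $B$. The choice of the first colouring gives $|W|<K$. As $h_2(W)$ is connected and avoids $X$, the map $\phi\circ h_2$ takes at least $|W|/2$ values on $W$. It also has the other two properties, so $x$ is exceptional, a contradiction.\qed

\begin{theorem}\label{th:exp}
Let $c=10^{-5}$, let $d$ be sufficiently large, let $q\ge2$, and let $F$ have average degree at least $d$. If $q\ge3$, or $\Delta(F)\ge2^d$, or $v(F)\le2^{2^{cd}}$, then
 $$\hat r_q(F)\ge q^{cd}\,e(F).$$
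\end{theorem}
\proof Take $F'$ and $a$ from Lemma~\ref{lm:core}.

Suppose that $q\ge3$, and let $K=\lfloor q^{a/720}\rfloor$. Use $a$ in the role of $d$. Apply Theorem~\ref{th:large} if $\Delta(F')\ge K^{20}$, and Lemma~\ref{lm:three} with $K^{20}$ in place of $K$ otherwise. We obtain $\hat r_q(F)\ge Ke(F)/a^2\ge q^{cd}e(F)$.

Now let $q=2$. If $a\ge d^2$, then~\eqref{eq:a} gives more than we need. So assume that $a<d^2$, and hence $v(F')\ge e(F)/d^4$. Let $b=\lceil d/5\rceil\le a$ and $K=\lfloor2^{b/9000}\rfloor$. Since $K/d^4\ge2^{cd}$, it is enough to show that $\hat r(F)\ge Kv(F')$. Use $b$ in the role of $d$. If $\Delta(F')\ge K^{20}$, then Theorem~\ref{th:large} applies, so let $\Delta(F')<K^{20}$. If $\Delta(F)\ge2^d$, then $\tau(F)\ge\tau(F')\ge v(F')/K^{20}$ and Lemma~\ref{lm:cover} yield
 $$\hat r(F)\ge2^{d-1}v(F')/K^{20}\ge Kv(F').$$
In the remaining case $v(F')\le2^{2^{cd}}\le2^{K^{20}}$, and Lemma~\ref{lm:order} applies with $K^{20}$ in place of $K$.\qed

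This proves the lower bound in~\eqref{eq:three}. The upper bound is the standard pigeonhole argument (see~\cite{EFRS,Pik}). Let $s=\lceil d\rceil$, $m=q(s-1)+1$ and $N=qs\binom ms$. In any $q$-colouring of $K_{m,N}$, each vertex of the larger part is the centre of a monochromatic star with $s$ leaves. Some $s$ of these stars have the same colour and the same leaves. Thus
 $$\rho_q(d)\le\frac{\hat r_q(K_{s,s})}{s^2}\le\frac{mN}{s^2}\le q^2(\me q)^s\le q^{3d}.$$

Let us return to the setting of~\cite{Pik}. A {\em weight} on a finite set $V$ is a family ${\bf f}=(f_A)_{A\subset V}$ of non-negative reals, and its size is $e({\bf f})=\sum_A|A|f_A$. In a dilatation $(F_n)$ of $\bf f$, the bipartite graph $F_n$ has $V$ as one part. The other part has $f_An+o(n)$ vertices with neighbourhood $A$, and none if $f_A=0$. The limit below exists by~\cite{Pik}.

\begin{corollary}\label{cr:weights}
Let $s$ be sufficiently large and let $q\ge2$. If $(F_n)$ is a dilatation of a weight $\bf f$ with $e({\bf f})\ge s\sum_Af_A>0$, then
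 $$\lim_{n\to\infty}\frac{\hat r_q(F_n)}n\ge q^{s/10^5}\,e({\bf f}).$$
\end{corollary}
\proof We have $e(F_n)=(e({\bf f})+o(1))n$ and $\Delta(F_n)\to\infty$, and the average degree of $F_n$ is at least $2s-o(1)$. Apply Theorem~\ref{th:exp} with $d=s$.\qed

The graphs $K_{s,n}$ show that the corollary is best possible apart from the constant in the exponent.

For two colours, Theorem~\ref{th:exp} does not cover graphs of maximum degree below $2^d$ and order above $2^{2^{cd}}$, and for these we have only Theorem~\ref{th:erdos}. The loss occurs in Lemma~\ref{lm:key}. The set $U$ carries $t$ labels at each vertex, so it may contain only a proportion $O(1/t)$ of the vertices. Yet it must contain $t$ neighbours of a typical vertex, which forces $t=O(\sqrt d)$.

\begin{problem}
Is there a constant $c>0$ such that $\rho_2(d)\ge2^{cd}$ for all large $d$?
\end{problem}

\end{document}
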